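\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Gagliardo-Nirenberg inequalities with vanishing symbols]{A short proof of Gagliardo-Nirenberg inequalities with vanishing symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A23}
\keywords{Gagliardo-Nirenberg Inequality, Stein-Tomas Theorem}

\begin{abstract}
We derive Mandel's Gagliardo-Nirenberg inequalities with vanishing symbols from the Stein-Tomas Theorem, stationary phase and the fundamental theorem of calculus. We show that they fail at a few endpoints admitted in the original statements, and prove them for all other exponents.
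\end{abstract}

\maketitle

\section{Introduction}

Fern\'andez, Jeanjean, Mandel and Mari\c{s} \cite{FJMM} established the case $r=2$ of the inequality
\begin{equation}\label{eq:GN}
  \|u\|_q\les \|(|D|^s-1)u\|_r^{1-\kappa}\|u\|_r^\kappa \qquad (u\in\mathcal S(\R^d)).
\end{equation}
We write $m(D)u:=\mathcal F^{-1}(m\hat u)$, and $\les$ hides constants that depend only on the exponents, the symbols and the cut-off functions. Mandel \cite{Man} extended \eqref{eq:GN} to $r\neq2$. His proof treats critical and large frequencies by two dyadic decompositions and sums them by real interpolation. It relies on the restricted weak-type restriction-extension estimates and the uniform resolvent bounds of Mandel and Schippa \cite{ManSch}. We give a direct proof of his main result \cite[Theorem~1]{Man} that needs none of these.

\begin{thm}\label{thm:main}
Let $d\geq2$, $s>0$, $\kappa\in[0,1]$ and $1\leq r\leq2\leq q\leq\infty$ with
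\begin{equation}\label{eq:cond}
  \frac{2(1-\kappa)}{d+1}\leq\frac1r-\frac1q\leq\frac{(1-\kappa)s}{d},\qquad
  \min\Big\{\frac1r,\frac1{q'}\Big\}\geq\frac{d+1-2\kappa}{2d},
\end{equation}
the last inequality being strict if $\kappa=0$. Then \eqref{eq:GN} is true, except in the case
\begin{equation}\label{eq:exc}
  \kappa=0,\qquad \frac1r-\frac1q=\frac sd,\qquad r=1\ \text{ or }\ q=\infty,
\end{equation}
in which it is false.
\end{thm}

The case \eqref{eq:exc} is not excluded in \cite{Man}, but it has to be. For instance, it contains the false estimate $\|u\|_\infty\les\|\Delta u+u\|_1$ in $\R^2$. The same method gives the one-dimensional result \cite[Theorem~2]{Man}, with a similar correction.

\begin{thm}\label{thm:1D}
Let $s>0$, $\kappa\in[0,1]$ and $q,r_1,r_2\in[1,\infty]$ with $1-\kappa\leq\frac{1-\kappa}{r_1}+\frac\kappa{r_2}-\frac1q\leq(1-\kappa)s$. Then
$$
  \|u\|_q\les\|(|D|^s-1)u\|_{r_1}^{1-\kappa}\|u\|_{r_2}^\kappa\qquad(u\in\mathcal S(\R))
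$$
is true, except in the case $\kappa<1$, $(s,r_1,q)=(1,1,\infty)$, in which it is false.
\end{thm}

In Section~\ref{sec:general} we also reprove the version for two general symbols, \cite[Theorem~4]{Man}, under weaker hypotheses at infinity. General symbols in dimension one are not considered here.

\medskip

The proof starts from the identity
\begin{equation}\label{eq:idea}
  u=\varphi(TP(D))u-\int_0^T\varphi'(tP(D))P(D)u\,dt,\qquad P(\xi):=|\xi|^s-1,
\end{equation}
where $\varphi(0)=1$. We take for $\varphi$ the $(d-1)$-th derivative of a bump function. For large $t$ this improves the $L^1$-$L^\infty$ bound for $\varphi(tP(D))$ and $\varphi'(tP(D))$ from $t^{-1}$ to $t^{-(d+1)/2}$. Under the conditions \eqref{eq:cond}, the theorems of Stein-Tomas and Riesz-Thorin then show that both operators have $L^r$-$L^q$ norm $\les t^{\kappa-1}$. For small $t$ the same bound follows from the Hausdorff-Young Inequality. If $\kappa>0$, it only remains to choose $T$. If $\kappa=0$, we let $T\to\infty$ and use Marcinkiewicz' Theorem. In particular, the Sobolev inequalities for $\Delta+1$ of Kenig, Ruiz, Sogge \cite{KRS} and Guti\'errez \cite{Gut} are proved along the way rather than quoted.

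Each ingredient has a history. Cut-off functions with cancellation were used to improve kernel bounds for Bochner-Riesz operators of negative index by Cho, Kim, Lee and Shim \cite{CKLS} and in \cite[Section~4]{ManSch}. These are the closest earlier arguments, and Proposition~\ref{prop:crit} is a variant of their estimates. Mandel \cite[Section~4]{Man} mentions such bounds, but leaves open how to use them directly for \eqref{eq:GN}. Integration by parts in the spectral parameter occurs in Guillarmou and Hassell \cite{GuiHas}. The way we use \eqref{eq:idea} goes back to the proof of Landau's inequality for semigroups \cite{KalRot}, and Lemma~\ref{lem:end} is a form of Bourgain's summation argument \cite{Bou}. Our contribution is the observation that \eqref{eq:idea} is compatible with the cancellation and handles all frequencies at once.

\section{Preliminaries}

Except in the proof of Theorem~\ref{thm:1D} we assume $1\leq r\leq2\leq q\leq\infty$. If $|m|\les\ind_E$, the inequalities of Hausdorff-Young and H\"older give
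\begin{equation}\label{eq:HY}
  \|m(D)f\|_q\les\|m\hat f\|_{q'}\les|E|^{\frac1r-\frac1q}\|\hat f\|_{r'}\les|E|^{\frac1r-\frac1q}\|f\|_r.
\end{equation}

We consider continuous symbols $F:\R^d\to\R$ that vanish only on a null set and satisfy $|F(\xi)|\to\infty$ as $|\xi|\to\infty$, and we fix an integer $k\geq0$. For Theorems~\ref{thm:main} and~\ref{thm:1D} we only need $F=P$ and $k=d-1$. The class of cut-off functions
$$
  \mathcal M_k:=\big\{\Phi^{(k)}:\ \Phi\in C_0^\infty\big((-\tfrac12,\tfrac12);\R\big)\big\}
$$
is invariant under differentiation and reflection. Choosing $\Phi(\lambda)=\lambda^k/k!$ near $0$, we fix $\varphi\in\mathcal M_k$ with $\varphi(0)=1$. Then $1=\varphi(T\lambda)-\int_0^T\varphi'(t\lambda)\lambda\,dt$. So if $\hat u$ and $F\hat u$ are integrable, we have pointwise
\begin{equation}\label{eq:rep}
  u=\varphi(TF(D))u-\int_0^T\varphi'(tF(D))F(D)u\,dt\qquad(T>0).
\end{equation}
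The first term tends to $0$ as $T\to\infty$ by dominated convergence, whence
\begin{equation}\label{eq:repinf}
  |u|\leq\int_0^\infty|\varphi'(tF(D))F(D)u|\,dt.
\end{equation}

The next lemma deals with integrals for which Minkowski's Inequality just fails. For Theorem~\ref{thm:main} it is needed only if $\kappa=0$.

\begin{lem}\label{lem:end}
Let $\alpha,\gamma>0$, $\phi\in\mathcal M_k$ and let $I\subset(0,\infty)$ be an interval. Suppose that $\|\phi(tF(D))\|_{r\to q}\les t^{-\gamma(\frac1r-\frac1q)}$ for $t\in I$ and all $(r,q)$ in an open set $U\subset(1,2)\times(2,\infty)$. Then
$$
  Gf:=\int_It^{\alpha-1}|\phi(tF(D))f|\,dt
$$
satisfies $\|Gf\|_q\les\|f\|_r$ for all $(r,q)\in U$ with $\gamma(\frac1r-\frac1q)=\alpha$.
\end{lem}

\begin{proof}
Let $\|f\|_r=1$ and $\frac1{q_\pm}:=\frac1q\pm\eps$ with $\eps>0$ small. Write $Gf=g_++g_-$, where $g_+$ is the integral over $t\leq T$ and $g_-$ the one over $t>T$. Minkowski's Inequality gives $\|g_\pm\|_{q_\pm}\les T^{\pm\gamma\eps}$. For $\lambda>0$ and $T^\gamma:=\lambda^{-q}$, Chebyshev's Inequality yields
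$$
  |\{Gf>\lambda\}|\les\sum_\pm\big(\lambda^{-1}T^{\pm\gamma\eps}\big)^{q_\pm}=2\lambda^{-q}.
$$
So the sublinear operator $G$ is of weak type $(r,q)$ for all the pairs in question, and the points $(\frac1r,\frac1q)$ form an open subset of a line of slope one. By Marcinkiewicz' Theorem \cite[Appendix~B]{SteinSI}, weak type at two points with $r_j\leq q_j$, $r_0\neq r_1$, $q_0\neq q_1$ implies strong type on the open segment between them.
\end{proof}

\section{Large frequency analysis}

Large frequencies enter \eqref{eq:idea} only for small $t$. There, the size of the support of the multiplier is all we need.

\begin{prop}\label{prop:large}
Let $\phi\in\mathcal M_k$.
\begin{itemize}
\item[(i)] For $0<t\leq1$ we have $\|\phi(tP(D))\|_{r\to q}\les t^{-\frac ds(\frac1r-\frac1q)}$.
\item[(ii)] Let $r<2<q$ and $\frac1r-\frac1q\leq\frac sd$, with $r>1$ and $q<\infty$ in case of equality. Then $\big\|\int_0^1|\phi(tP(D))f|\,dt\big\|_q\les\|f\|_r$.
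\end{itemize}
\end{prop}

\begin{proof}
For $t\leq 1$ the function $\phi(tP)$ is supported in $\{|\xi|^s\leq2/t\}$, so (i) follows from \eqref{eq:HY}. Part (ii) follows by integrating (i) if $\frac1r-\frac1q<\frac sd$, and from Lemma~\ref{lem:end} with $(\alpha,\gamma)=(1,\frac ds)$ otherwise.
\end{proof}

\begin{rem}\label{rem:false}
Let $d\geq1$ and $\frac1r-\frac1q=\frac sd$ with $r=1$ or $q=\infty$. Then $\|u\|_q\les\|P(D)u\|_r$ is false. Otherwise, inserting $u(\rho\,\cdot)$ and letting $\rho\to\infty$, we would get
\begin{equation}\label{eq:false}
  \|u\|_q\les\||D|^su\|_r\qquad\text{whenever }\hat u\in C_0^\infty(\R^d\setminus\{0\}).
\end{equation}
We recall the classical reason why this fails. Put $m_n(\xi):=\chi(\xi/n)-\chi(n\xi)$, where $\chi\in C_0^\infty(\R^d)$ is radially decreasing and equals $1$ near $0$. The operators $m_n(D)$ are uniformly bounded on $L^r$. By \eqref{eq:false}, convolution with $h_n:=\mathcal F^{-1}(|\xi|^{-s}m_n)$ is then uniformly bounded from $L^r$ to $L^q$. As $r=1$ or $q=\infty$, this means that $(h_n)$ is bounded in $L^{d/(d-s)}$. But $h_n(0)\to\infty$ if $s=d$, and if $s<d$ then $h_n$ tends in $\mathcal S'$ to $c|x|^{s-d}\notin L^{d/(d-s)}$.
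\end{rem}

\section{Critical frequency analysis}\label{sec:crit}

Now let $d\geq2$ and $k\geq1$. We assume that, near the compact set $N:=\{|F|\leq\frac12\}$, the symbol $F$ is smooth, $\nabla F\neq0$, and the level sets of $F$ have at least $k$ non-zero principal curvatures at each point. For $F=P$ the level sets are spheres and $k=d-1$.

Let $\mu_\lambda$ be the surface measure on $\{F=\lambda\}$ divided by $|\nabla F|$, so that $d\xi=d\mu_\lambda\,d\lambda$ on $N$. We use two textbook facts, the stationary phase estimate and the Stein-Tomas Theorem \cite[pp.~361, 365]{SteinHA}:
\begin{align}
  \Big|\int e^{ix\cdot\xi}\chi(\xi)\,d\mu_\lambda(\xi)\Big|&\les\bra{x}^{-k/2}
  &&\text{for $\chi$ smooth near $N$},\label{eq:decay}\\
  \|\hat f\|_{L^2(\mu_\lambda)}&\les\|f\|_p
  &&\text{for }\ \frac12+\frac1{k+2}\leq\frac1p\leq1.\label{eq:ST}
\end{align}
Here $\bra{x}:=(1+|x|^2)^{1/2}$. The constants are uniform in $|\lambda|\leq\frac12$, since the derivatives of $F$ and $\chi$ are bounded on $N$, while $|\nabla F|$ and $k$ of the curvatures stay away from zero.

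Put $a:=\frac1r-\frac12$ and $b:=\frac12-\frac1q$, so that $a,b\in[0,\frac12]$, and define
$$
  A(r,q):=\min\Big\{\frac{k+2}2(a+b),\ \frac12+(k+1)\min\{a,b\}\Big\}.
$$
Then $A(r,q)\geq\alpha$ is equivalent to
\begin{equation}\label{eq:Aalpha}
  \frac1r-\frac1q\geq\frac{2\alpha}{k+2}\qquad\text{and}\qquad
  \min\Big\{\frac1r,\frac1{q'}\Big\}\geq\frac{k+2\alpha}{2(k+1)}.
\end{equation}

\begin{prop}\label{prop:crit}
Let $\phi\in\mathcal M_k$.
\begin{itemize}
\item[(i)] For $t\geq1$ we have $\|\phi(tF(D))\|_{r\to q}\les t^{-A(r,q)}$.
\item[(ii)] Let $\alpha>0$ and $r<2<q$ satisfy \eqref{eq:Aalpha}, the second inequality being strict. Then $\big\|\int_1^\infty t^{\alpha-1}|\phi(tF(D))f|\,dt\big\|_q\les\|f\|_r$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Up to a constant factor, the kernel of $\phi(tF(D))$ is $K_t(x):=\int e^{ix\cdot\xi}\phi(tF)\,d\xi$. Integrating \eqref{eq:decay} over $|\lambda|\leq\frac1{2t}$ gives $|K_t(x)|\les t^{-1}\bra{x}^{-k/2}$. Next, write $\phi=\Phi^{(k)}$ and $X:=|\nabla F|^{-2}\nabla F\cdot\nabla$. Since $XF=1$, we have $\phi(tF)=t^{-k}X^k[\Phi(tF)]$. After $k$ integrations by parts the same estimate yields
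$$
  |K_t(x)|=t^{-k}\Big|\sum_{|\nu|\leq k}x^\nu\int e^{ix\cdot\xi}\chi_\nu(\xi)\Phi(tF)\,d\xi\Big|\les t^{-k-1}\bra{x}^{k/2},
$$
where the smooth functions $\chi_\nu$ depend only on $F$ and $k$. The geometric mean of the two bounds does not depend on $x$, and we obtain
\begin{equation}\label{eq:1inf}
  \|\phi(tF(D))\|_{1\to\infty}\les t^{-\frac{k+2}2}.
\end{equation}
For $p$ as in \eqref{eq:ST}, Plancherel's Theorem gives
$$
  \|\phi(tF(D))f\|_2^2\les\int\phi(t\lambda)^2\|\hat f\|_{L^2(\mu_\lambda)}^2\,d\lambda\les t^{-1}\|f\|_p^2.
$$
Interpolating with the trivial bound on $L^2$ we get
\begin{equation}\label{eq:p2}
  \|\phi(tF(D))\|_{p\to2}\les t^{-\min\{\frac{k+2}2z,\,\frac12\}}\qquad\text{for }z:=\frac1p-\frac12\in\Big[0,\frac12\Big].
\end{equation}
By duality we may assume $b\leq a$. Choose $z\in[0,\frac12]$ with $(1-2b)z=a-b$. The Riesz-Thorin Theorem, with weight $2b$ on \eqref{eq:1inf} and $1-2b$ on \eqref{eq:p2}, gives an $L^r$-$L^q$ bound with decay exponent
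$$
  (k+2)b+\min\Big\{\frac{k+2}2(a-b),\ \frac12-b\Big\}=A(r,q).
$$

(ii) If $A(r,q)>\alpha$, we integrate (i). Otherwise we have
$$
  \alpha=\frac{k+2}2(a+b)<\frac12+(k+1)\min\{a,b\}.
$$
If $\max\{a,b\}=\frac12$, the left-hand side would exceed the right-hand side by $\frac k2(\frac12-\min\{a,b\})\geq0$. Hence $1<r<2<q<\infty$. Near $(r,q)$ the minimum defining $A$ equals its first entry, so Lemma~\ref{lem:end} applies with $\gamma=\frac{k+2}2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:1D}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F=P$ and $k=d-1$. By \eqref{eq:Aalpha}, the conditions \eqref{eq:cond} say precisely that
$$
  \frac ds\Big(\frac1r-\frac1q\Big)\leq1-\kappa\leq A(r,q).
$$
So parts (i) of Propositions~\ref{prop:large} and~\ref{prop:crit} give $\|\phi(tP(D))\|_{r\to q}\les t^{\kappa-1}$ for all $t>0$ and $\phi\in\{\varphi,\varphi'\}$. If $\kappa>0$, we infer from \eqref{eq:rep} that
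$$
  \|u\|_q\les T^{\kappa-1}\|u\|_r+T^\kappa\|P(D)u\|_r.
$$
For $u\neq0$, the choice $T=\|u\|_r/\|P(D)u\|_r$ proves \eqref{eq:GN}.

If $\kappa=0$, then \eqref{eq:cond} forces $r<2<q$. Outside the case \eqref{eq:exc}, the claim follows from \eqref{eq:repinf} and parts (ii) of the two propositions, with $\alpha=1$. In the case \eqref{eq:exc} the inequality fails by Remark~\ref{rem:false}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1D}]
For $\kappa=1$ we have $q=r_2$ and the claim is trivial. For $\kappa<1$ the hypothesis means that $s\geq1$ and that, for some $\sigma\in[1,s]$,
\begin{equation}\label{eq:beta}
  \frac1{r_2}-\frac1q=(1-\kappa)\beta,\qquad\text{where }\beta:=\sigma-\frac1{r_1}+\frac1{r_2}\geq0.
\end{equation}
Let $\phi\in\{\varphi,\varphi'\}$ and $\ell:=\min\{t^{-1},t^{-1/s}\}\leq t^{-1/\sigma}$. The bounded function $m:=\phi(tP)$ has Lipschitz constant $\les\ell^{-1}$ and support of measure $\les\ell$. Thus $K:=\mathcal F^{-1}m$ satisfies $\|K\|_\infty\les\ell$. By Cauchy-Schwarz and Plancherel, we also have $\|K\|_1\les\ell^{-1/2}(\|m\|_2+\ell\|m'\|_2)\les1$. Young's Inequality gives
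\begin{equation}\label{eq:young}
  \|\phi(tP(D))\|_{r\to p}\les\ell^{\frac1r-\frac1p}\qquad(1\leq r\leq p\leq\infty).
\end{equation}

Assume first $(\sigma,r_1,q)\neq(1,1,\infty)$. Then \eqref{eq:beta} implies $\beta>0$ and $r_2<q\leq p:=\max\{q,r_1\}$. The numbers $\gamma_i:=\frac1\sigma(\frac1{r_i}-\frac1p)$ satisfy $\gamma_1<1$ and $\gamma_2>0$. By \eqref{eq:rep} and \eqref{eq:young},
$$
  \|u\|_p\les\inf_{T>0}\big(T^{-\gamma_2}\|u\|_{r_2}+T^{1-\gamma_1}\|P(D)u\|_{r_1}\big)\les\|P(D)u\|_{r_1}^\theta\|u\|_{r_2}^{1-\theta}
$$
with $\theta:=\frac1\beta(\frac1{r_2}-\frac1p)$. By \eqref{eq:beta} and H\"older's Inequality, $\|u\|_q\leq\|u\|_p^\vartheta\|u\|_{r_2}^{1-\vartheta}$ for $\vartheta:=(1-\kappa)/\theta$, and the claim follows.

If $(\sigma,r_1,q)=(1,1,\infty)$, then $\kappa=0$ or $r_2=\infty$, and the inequality is equivalent to $\|u\|_\infty\les\|P(D)u\|_1$. For $s=1$ this fails by Remark~\ref{rem:false}. For $s>1$ we use \eqref{eq:rep} with $T=1$. The integral is controlled by \eqref{eq:young} because $\int_0^1t^{-1/s}\,dt<\infty$. The other term is $v_++v_-$ with $\hat v_\pm:=\ind_{\pm\xi>0}\,\varphi(P)\hat u$. The zeros of $P$ are simple, so $(\xi\mp1)\hat v_\pm=m_\pm P\hat u$ for some $m_\pm\in C_0^\infty(\R)$. Hence $\|v_\pm\|_\infty\leq\|(e^{\mp ix}v_\pm)'\|_1\les\|P(D)u\|_1$.
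\end{proof}

\section{Gagliardo-Nirenberg inequalities with general symbols}\label{sec:general}

Proposition~\ref{prop:crit} also covers measurable symbols $P_1,P_2$ on $\R^d$, $d\geq2$, with the following properties.
\begin{itemize}
\item[(A1)] The zero set $S$ of some $F\in C^\infty(\R^d)$ is compact, $\nabla F\neq0$ on $S$, and $S$ has at least $k\geq1$ non-zero principal curvatures everywhere. Near $S$ we have $P_i=a_{i\pm}|F|^{\alpha_i}$ on $\{\pm F>0\}$, where $\alpha_i>-1$ and the $a_{i\pm}$ are smooth and zero-free near $S$. If $\alpha_i=1$, then $a_{i-}=-a_{i+}$.
\item[(A2)] For some $s_i\in\R$ we have $|P_i(\xi)|\gtrsim\bra{\xi}^{s_i}$ outside each neighbourhood of $S$.
\end{itemize}
In contrast to \cite{Man}, no derivatives of $P_i$ are required away from $S$. We set $\ov\alpha:=(1-\kappa)\alpha_1+\kappa\alpha_2$ and $\ov s:=(1-\kappa)s_1+\kappa s_2$. Note that $\ov\alpha\in\{\alpha_1,\alpha_2\}$ if and only if $\alpha_1=\alpha_2$ or $\kappa\in\{0,1\}$, and likewise for $\ov s$.

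\begin{thm}\label{thm:general}
Let {\rm(A1)}, {\rm(A2)} hold, let $\kappa\in[0,1]$ and $0\leq\ov\alpha\leq1$. Suppose that $1\leq r\leq2\leq q\leq\infty$ satisfy
$$
  \frac{2\ov\alpha}{k+2}\leq\frac1r-\frac1q\leq\frac{\ov s}d,\qquad
  \min\Big\{\frac1r,\frac1{q'}\Big\}\geq\frac{k+2\ov\alpha}{2(k+1)},
$$
and moreover:
\begin{itemize}
\item[(a)] if $\ov\alpha\in\{1,\alpha_1,\alpha_2\}$, the last inequality is strict;
\item[(b)] if $\ov s\in\{s_1,s_2\}$ and $\frac1r-\frac1q=\frac{\ov s}d$, then $r>1$ and $q<\infty$.
\end{itemize}
Then $\|u\|_q\les\|P_1(D)u\|_r^{1-\kappa}\|P_2(D)u\|_r^\kappa$ for $u\in\mathcal S(\R^d)$.
\end{thm}

Only part of (b) is imposed in \cite[Theorem~4]{Man}, but all of it is needed. Indeed, if (b) is violated and $P_i(\xi)=|\xi|^{s_i}$ for large $|\xi|$, then scaling turns the inequality into the false estimate \eqref{eq:false} with $s=\ov s$.

\begin{proof}
Put $f_i:=P_i(D)u$, $M_i:=\|f_i\|_r$ and $M:=M_1^{1-\kappa}M_2^\kappa$. We only consider indices $i$ for which $M_i$ has a positive exponent in $M$, and we may assume $M_i<\infty$ for these. If $0<\kappa<1$, $\beta_1\neq\beta_2$ and $(1-\kappa)\beta_1+\kappa\beta_2=0$, then summing two geometric series gives
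\begin{equation}\label{eq:sum}
  \sum_{j\in\Z}\min\{2^{j\beta_1}M_1,2^{j\beta_2}M_2\}\les M.
\end{equation}
Multiplying $F$ by a positive smooth function we achieve $|F|\to\infty$ at infinity. After a further multiplication by a large constant, $N$ is so close to $S$ that Section~\ref{sec:crit} applies and the formula in (A1) holds on $N$. Choose $0\leq\tau\in C_0^\infty(\R^d)$ supported in $N$ with $\tau=1$ near $S$, and put $u_1:=\tau(D)u$, $u_2:=u-u_1$.

\medskip

\textbf{Step 1: The bound for $u_2$.} Let $\beta_i:=d(\frac1r-\frac1q)-s_i$. By (A2) and \eqref{eq:HY}, the part of $u_2$ with frequencies $2^j\leq\bra{\xi}<2^{j+1}$, $j\geq0$, has $L^q$ norm $\les2^{j\beta_i}M_i$. If $\frac1r-\frac1q<\frac{\ov s}d$, we sum the weighted geometric means of these bounds. If $\frac1r-\frac1q=\frac{\ov s}d$ and $\ov s\notin\{s_1,s_2\}$, we use \eqref{eq:sum}. In the remaining case $s_i=d(a+b)$, and (b) allows us to use Sobolev's embedding and its dual:
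$$
  \|u_2\|_q\les\|\bra{\xi}^{db}\hat u_2\|_2\les\|\bra{\xi}^{-da}\hat f_i\|_2\les M_i.
$$
Thus $\|u_2\|_q\les M$ in all cases.

\medskip

\textbf{Step 2: Preparations for $u_1$.} The functions $g_{i\pm}:=(\tau/a_{i\pm})(D)f_i$ satisfy
\begin{equation}\label{eq:g}
  \|g_{i\pm}\|_r\les M_i,\qquad \hat u_1=|F|^{-\alpha_i}\hat g_{i\pm}\quad\text{on }\{\pm F>0\}.
\end{equation}
Below, $g\in L^r$ is any function with Fourier support in $N$. For $\phi\in\mathcal M_k$ we have $\|\phi(tF(D))g\|_q\les\|g\|_r$ by \eqref{eq:HY}. Using this for $t\leq1$ and Proposition~\ref{prop:crit} for $t\geq1$, we find
\begin{align}
  \|\phi(tF(D))g\|_q&\les t^{-\ov\alpha}\|g\|_r\qquad(t>0),\label{eq:g1}\\
  \Big\|\int_0^\infty t^{\alpha-1}|\phi(tF(D))g|\,dt\Big\|_q&\les\|g\|_r,\label{eq:g2}
\end{align}
where \eqref{eq:g2} holds for every triple $(r,q,\alpha)$ as in Proposition~\ref{prop:crit}~(ii). If $\ov\alpha=1$, then $(r,q,1)$ is such a triple by (a).

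\medskip

\textbf{Step 3: The case $\ov\alpha\notin\{\alpha_1,\alpha_2\}$.} For real $\eta\in C_0^\infty((-\frac12,\frac12))$ put $\phi:=(\lambda^k\eta)^{(k)}\in\mathcal M_k$. Taylor's formula for $\lambda^k\eta$ gives
$$
  \eta(\lambda)=\frac1{(k-1)!}\int_0^1(1-t)^{k-1}\phi(t\lambda)\,dt,
$$
so that $|\eta(TF(D))g|\leq T^{-1}\int_0^T|\phi(tF(D))g|\,dt$. Hence $\|\eta(TF(D))g\|_q\les T^{-\ov\alpha}\|g\|_r$ for all $T>0$, by \eqref{eq:g1} if $\ov\alpha<1$ and by \eqref{eq:g2} if $\ov\alpha=1$.

Now take $0\leq\zeta\in C_0^\infty((0,\frac12))$ with $\sum_{j\in\Z}\zeta(2^j\lambda)=1$ for $\lambda>0$. We apply the last bound to $\eta(\lambda)=|\lambda|^{-\alpha_i}\zeta(\pm\lambda)$, $T=2^j$ and $g=g_{i\pm}$. By \eqref{eq:g},
$$
  \|\zeta(\pm2^jF(D))u_1\|_q\les2^{j(\alpha_i-\ov\alpha)}M_i\qquad(i=1,2),
$$
and \eqref{eq:sum} yields $\|u_1\|_q\les M$.

\medskip

\textbf{Step 4: The case $\ov\alpha\in\{\alpha_1,\alpha_2\}$.} Here $\alpha_i=\ov\alpha=:\alpha$ for the indices under consideration, and we show $\|u_1\|_q\les M_i$. For $\alpha=0$ this is \eqref{eq:HY} with $m=\tau/P_i$. For $\alpha=1$ we have $F(D)u_1=g_{i+}$ by (A1), so \eqref{eq:repinf} and \eqref{eq:g2} apply.

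Let $0<\alpha<1$ and first assume $r<2<q$. For $\phi=\zeta^{(k)}$, integration by parts shows that $\int_0^\infty t^{\alpha-1}\phi(t\lambda)\,dt=c\,\ind_{\lambda>0}|\lambda|^{-\alpha}$ with
$$
  c=(1-\alpha)\cdots(k-\alpha)\int_0^\infty t^{\alpha-1-k}\zeta(t)\,dt>0.
$$
So Fubini's Theorem and \eqref{eq:g2} give
\begin{equation}\label{eq:BR}
  \big\|\mathcal F^{-1}\big(\ind_{\pm F>0}|F|^{-\alpha}\hat g\big)\big\|_q\les\|g\|_r
\end{equation}
whenever the function in parentheses is integrable. By \eqref{eq:g} the claim follows.

Finally let $r=2$ or $q=2$, which by (a) forces $\alpha<\frac12$. The exponent $p:=\min\{r,q'\}$ satisfies $\frac1p\geq\frac12+\frac{2\alpha}{k+2}>\frac{k+4\alpha}{2(k+1)}$. Hence \eqref{eq:BR} holds for the triple $(p,p',2\alpha)$. We take $\hat g=\tau^2\hat h$ with $h\in\mathcal S(\R^d)$ and pair with $h$ to get
$$
  \|\tau|F|^{-\alpha}\hat h\|_2\les\|h\|_p.
$$
By Fatou's Lemma this extends to all $h\in L^p$. Recall that $|\hat u_1|\les\tau|F|^{-\alpha}|\hat f_i|$. If $q=2$, we conclude by choosing $h=f_i$. If $r=2$, Cauchy-Schwarz gives $|\int u_1\ov h\,dx|\les M_i\|h\|_{q'}$, and we conclude by duality.
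\end{proof}

\end{document}
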